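\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Factors of Banach function spaces and Musielak--Orlicz convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Schep proved that $E\cdot M(E,F)=F$ when $E$ is $p$-convex and $F$ is $p$-concave. We extend this theorem from the power $t^{p}$ to a general Musielak--Orlicz function $\varphi$, and show that the new hypotheses are also necessary when one of the two spaces is $L_{\varphi}$. We then determine the Orlicz spaces and the mixed norm spaces $F$ for which $M(M(E,F),F)=E$ implies $E\cdot M(E,F)=F$.
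\end{abstract}
\maketitle

\section*{Introduction.}
Throughout, $(X,\Sigma,\mu)$ is a complete $\sigma$-finite measure space and $L_{0}$ is the space of a.e.\ finite measurable functions on $X$. All Banach function spaces are assumed to be saturated and to have the Fatou property, so that $E''=E$ isometrically, where $E'$ is the associate space. We write $B_{E}$ for the \emph{positive part} of the closed unit ball, and put $\|x\|_{E}=\infty$ for $x\notin E$. The space of multipliers
\[
M(E,F)=\{y\in L_{0}: xy\in F\text{ for all }x\in E\}
\]
carries the operator norm. It has the Fatou property, but need not be saturated. We call $E$ a \emph{factor} of $F$ if $E\cdot M(E,F)=F$, and \emph{$F$-perfect} if $M(M(E,F),F)=E$ with equivalent norms.

Lozanovskii \cite{Loz} proved that every $E$ is a factor of $L_{1}$. The main theorem of Schep \cite[Theorem 3.8]{Schep} states that if $E$ is $p$-convex and $F$ is $p$-concave, with constants one and $1<p<\infty$, then $E$ is a factor of $F$ and is $F$-perfect, both isometrically. He also proved that $p$-convexity, being a factor of $L_{p}$, and being $L_{p}$-perfect are equivalent \cite[Theorem 3.3]{Schep}, which extends a finite dimensional result of Bollob\'as and Leader \cite{BL}. For general $F$ a perfect space need not be a factor isometrically, as a three dimensional example of Bollob\'as and Brightwell shows (\cite{BB}, \cite[Example 3.6]{Schep}).

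Later work has treated particular classes of spaces. Kolwicz, Le\'snik and Maligranda \cite{KLM} studied Calder\'on--Lozanovskii, Lorentz and Marcinkiewicz spaces. Le\'snik and Tomaszewski \cite{LT17} settled the case of two Orlicz function spaces, and showed in \cite{LT21} that their criterion is no longer necessary for two Musielak--Orlicz spaces. Kiwerski and Tomaszewski settled the case of two Calder\'on--Lozanovskii spaces built on the same rearrangement invariant space \cite{KT1}, and treated Ces\`aro spaces in \cite{KT2}. For arbitrary $E$ and $F$ we know of no sufficient condition of convexity and concavity type that goes beyond Schep's. His condition is restrictive. It says nothing about $F=\exp L$, and it misses even the pair $E=F=L_{p}\cap L_{q}$ on $(0,\infty)$.

In section 1 we express the best factorization constant by an inequality in which no multipliers occur. In section 2 we define $\varphi$-convexity and $\varphi$-concavity for a Musielak--Orlicz function $\varphi$, assumed finite and vanishing only at zero. Our main result, Theorem \ref{main}, says that if $E$ is $\varphi$-convex with constant $a$ and $F$ is $\varphi$-concave with constant $b$, then $E$ is a factor of $F$ and is $F$-perfect, with constant $ab$. For $\varphi(t)=t^{p}$ and $a=b=1$ this is exactly Schep's theorem. We also prove that the factors of $L_{\varphi}$ are precisely the $\varphi$-convex spaces, and that $L_{\varphi}$ is a factor of precisely the $\varphi$-concave spaces. So the main theorem covers every factorization in which one space is such an $L_{\varphi}$, whatever the other space may be.

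In section 3 we show that every $L_{\varphi}$-perfect space is a factor of $L_{\varphi}$ if $\log\varphi(e^{\tau})$ is convex in $\tau$. For Orlicz spaces on $(0,\infty)$ this condition is also necessary, up to equivalence of Orlicz functions. We prove in addition that the spaces $L_{p}$ are the only rearrangement invariant spaces on $(0,\infty)$ which have this property together with their associate space. Section 4 contains applications. We describe the factors of $L_{p}\cap L_{q}$, treat mixed norm spaces, and show that in dimension $n$ perfectness gives factorization with constant $\sqrt n$, which cannot be improved in general.

\section{The factorization constant}
Let $c(E,F)$ be the infimum of all $C$ such that
\[
B_{F}\subset C\,B_{E}\cdot B_{M(E,F)}.
\]
Then $E$ is a factor of $F$ if and only if $c(E,F)<\infty$. Indeed, if $f_{n}\in B_{F}$ lies outside $4^{n}B_{E}\cdot B_{M(E,F)}$ for each $n$, then $\sum 2^{-n}f_{n}$ is an element of $F$ with no factorization. Let $d(E,F)$ be the least $d\le\infty$ such that
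\[
0\le x\in L_{0},\quad xB_{M(E,F)}\subset B_{F}\quad\Longrightarrow\quad \|x\|_{E}\le d.
\]
Then $E$ is $F$-perfect if and only if $d(E,F)<\infty$. The conclusions of Schep's theorem are $c(E,F)=1$ and $d(E,F)=1$. From now on $(\lambda_{j})$ and $(\nu_{k})$ denote finite sequences of positive numbers with sum one.

We need two known results. The first is a form of Lozanovskii's duality theorem.

\begin{lemma}\label{loz}
Let $E$ and $G$ be Banach function spaces and $0\le f\in L_{0}$. Then $f\in B_{E}\cdot B_{G}$ if and only if $\int (fhk)^{1/2}\,d\mu\le 1$ for all $h\in B_{E'}$ and $k\in B_{G'}$.
\end{lemma}
\begin{proof}
The Calder\'on space $E^{1/2}G^{1/2}$ has the Fatou property, the positive part of its unit ball is $\{(xy)^{1/2}:x\in B_{E},\,y\in B_{G}\}$, and its associate space is isometrically $(E')^{1/2}(G')^{1/2}$; see \cite{Loz} and \cite[Theorems 2.3, 2.4 and 2.10]{Schep}. Apply these facts to $f^{1/2}$.
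\end{proof}

The second is the bipolar theorem of Brannath and Schachermayer \cite{BrS}. For $K\subset L_{0}^{+}$ put $K^{\circ}=\{y\in L_{0}^{+}:\int yk\,d\mu\le 1\text{ for all }k\in K\}$. If $K$ is non-empty, convex and solid, then $K^{\circ\circ}$ is the closure of $K$ for convergence in measure on sets of finite measure. The theorem is stated there for probability measures, and a change of density gives the $\sigma$-finite case.

\begin{theorem}\label{criterion}
Let $E$ and $F$ be Banach function spaces and $0<C<\infty$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $B_{F}\subset C\,B_{E}\cdot B_{M(E,F)}$.
\item[(ii)] For all $f\in B_{F}$, $h\in B_{E'}$, $x_{j}\in B_{E}$, $g_{j}\in B_{F'}$ and $(\lambda_{j})$,
\[
\int\Big(fh\sum_{j}\lambda_{j}x_{j}g_{j}\Big)^{1/2}d\mu\le C^{1/2}.
\]
\item[(iii)] The convex hull of $B_{E}\cdot B_{F'}$ is contained in $C\,B_{E}\cdot B_{F'}$.
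\end{itemize}
In particular, the infimum defining $c(E,F)$ is attained when it is finite.
\end{theorem}
\begin{proof}
Lemma \ref{loz} with $G=F'$ shows that (ii) and (iii) are equivalent. Let $K$ be the solid hull in $L_{0}^{+}$ of the convex hull of $B_{E}\cdot B_{F'}$. Since $F''=F$, we have $K^{\circ}=B_{M(E,F)}$.

Assume (i) and write $f=Cxy$ with $x\in B_{E}$ and $y\in K^{\circ}$. For $k\in K$ the Cauchy--Schwarz inequality gives
\[
\int (fhk)^{1/2}d\mu\le C^{1/2}\Big(\int xh\,d\mu\Big)^{1/2}\Big(\int yk\,d\mu\Big)^{1/2}\le C^{1/2},
\]
so (ii) holds.

Now assume (ii). By the bipolar theorem and Fatou's lemma, $\int(fhk)^{1/2}d\mu\le C^{1/2}$ for all $k\in K^{\circ\circ}$. Suppose that all elements of $G=M(E,F)$ vanish on a set $S$ of positive measure. Then $n\chi_{S}\in K^{\circ\circ}$ for every $n$, and strictly positive $f$ and $h$ give a contradiction. Hence $G$ is saturated and $B_{G'}=K^{\circ\circ}$. Lemma \ref{loz} now yields $f/C\in B_{E}\cdot B_{G}$.
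\end{proof}

\begin{corollary}\label{dual}
We have $d(E,F)\le c(E,F)=c(F',E')$.
\end{corollary}
\begin{proof}
Condition (iii) is the same for $(E,F)$ and for $(F',E')$, which gives the equality. Assume $C=c(E,F)<\infty$, and let $z\ge0$ satisfy $zB_{M(E,F)}\subset B_{F}$. By the Fatou property we may assume $z\in E$. Let $h\in B_{E'}$ and $t=\int zh\,d\mu$. Lozanovskii's factorization $B_{L_{1}}=B_{F}\cdot B_{F'}$ gives $zh=tfg$ with $f\in B_{F}$ and $g\in B_{F'}$. Write $f=Cxy$ with $x\in B_{E}$ and $y\in B_{M(E,F)}$. Then
\[
t=\int (zh\cdot tfg)^{1/2}d\mu=(tC)^{1/2}\int (xh)^{1/2}(zyg)^{1/2}d\mu\le (tC)^{1/2}.
\]
Thus $t\le C$, and so $\|z\|_{E}\le C$.
\end{proof}

\begin{remark}
For $C=1$ the equivalence of (i) and (iii) is essentially \cite[Theorem 3.7]{Schep}. It is the form (ii) that we shall use. The proof of the corollary is the cancellation argument of \cite[Theorem 2.5]{Schep}, where the idea is attributed to Berezhnoi. See also \cite[Section 6]{KLM} for the fact that factors are perfect.
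\end{remark}

\section{Convexity and concavity with respect to a Musielak--Orlicz function}
By a \emph{Musielak--Orlicz function} we mean a function $\varphi:X\times[0,\infty)\to[0,\infty)$ which is measurable in the first variable, and which in the second variable is convex and vanishes exactly at $0$. If $\varphi$ does not depend on the first variable it is an \emph{Orlicz function}. We suppress the first variable and write $\varphi^{-1}$ for the inverse in the second. The space $L_{\varphi}$ has the Luxemburg norm $\|\cdot\|_{\varphi}$, so that $B_{L_{\varphi}}=\{f\ge0:\int\varphi(f)\,d\mu\le1\}$. By convexity,
\begin{equation}\label{modular}
\|f\|_{\varphi}\le\max\Big\{1,\int\varphi(f)\,d\mu\Big\}\qquad(f\ge0).
\end{equation}

A mean built from $\varphi$ depends on the level at which $\varphi$ is evaluated, and we let an integrable function select this level. Put
\[
\mathcal U=\Big\{u\in L_{1}: u>0\text{ a.e.},\ \int u\,d\mu\le 3\Big\}.
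\]
For $u\in\mathcal U$ and a finite family $\mathbf x=(x_{j})$ in $L_{0}^{+}$ with weights $(\lambda_{j})$, define pointwise
\[
m_{u}(\mathbf x)=\inf\Big\{s>0:\ \sum_{j}\lambda_{j}\,\varphi\big(\varphi^{-1}(u)\,x_{j}/s\big)\le u\Big\}.
\]
At each point this is a Luxemburg norm in the index $j$, for the rescaled function $t\mapsto\varphi(\varphi^{-1}(u)t)/u$. The function $m_{u}(\mathbf x)$ is measurable, and
\[
\sum_{j}\lambda_{j}x_{j}\le m_{u}(\mathbf x)\le\max_{j}x_{j},\qquad m_{u}(y\mathbf x)=y\,m_{u}(\mathbf x)\quad(y\in L_{0}^{+}).
\]
Where $m_{u}(\mathbf x)>0$, the defining inequality becomes an equality at $s=m_{u}(\mathbf x)$.

We call $E$ \emph{$\varphi$-convex with constant $a$} if for each $h\in B_{E'}$ there is $v\in B_{L_{1}}$ such that
\[
\int h\,m_{u}(\mathbf x)\,d\mu\le a
\]
for all weighted families $\mathbf x$ in $B_{E}$ and all $u\in\mathcal U$ with $u\ge v$. We call $F$ \emph{$\varphi$-concave with constant $b$} if for each $f\in B_{F}$ there is $v\in B_{L_{1}}$ such that
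\[
m_{u}(\mathbf f)\le f\quad\Longrightarrow\quad\sum_{j}\lambda_{j}\|f_{j}\|_{F}\le b
\]
for all weighted families $\mathbf f$ in $L_{0}^{+}$ and all $u\in\mathcal U$ with $u\ge v$.

\begin{proposition}\label{power}
For $\varphi(t)=t^{p}$, $1\le p<\infty$, these notions are $p$-convexity and $p$-concavity, with the same constants.
\end{proposition}
\begin{proof}
Here $m_{u}(\mathbf x)=(\sum\lambda_{j}x_{j}^{p})^{1/p}$ for every $u$. Thus $\varphi$-convexity says that $\|(\sum\lambda_{j}x_{j}^{p})^{1/p}\|_{E}\le a$ for $x_{j}\in B_{E}$, and $\varphi$-concavity says that $\sum\lambda_{j}\|f_{j}\|_{F}\le b\|(\sum\lambda_{j}f_{j}^{p})^{1/p}\|_{F}$. Both follow at once from the usual inequalities. Conversely, given non-zero $y_{j}\ge0$, apply them to $y_{j}/\|y_{j}\|$ with weights proportional to $\|y_{j}\|^{p}$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\varphi$ be a Musielak--Orlicz function. Assume that $E$ is $\varphi$-convex with constant $a$ and that $F$ is $\varphi$-concave with constant $b$. Then the following hold.
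\begin{itemize}
\item[(i)] $E\cdot M(E,F)=F$ and $c(E,F)\le ab$.
\item[(ii)] $M(M(E,F),F)=E$ and $d(E,F)\le ab$.
\end{itemize}
If $a=b=1$, both identities are isometric and $B_{E}\cdot B_{M(E,F)}=B_{F}$.
\end{theorem}
\begin{proof}
Let $f,h,x_{j},g_{j}$ and $(\lambda_{j})$ be as in Theorem \ref{criterion}(ii). Let $v_{1}$ be given by the convexity of $E$ at $h$, and $v_{2}$ by the concavity of $F$ at $f$. Choose a strictly positive $v_{0}\in B_{L_{1}}$ and put $u=v_{0}+v_{1}+v_{2}\in\mathcal U$.

Let $x=m_{u}(\mathbf x)$. Then $\int hx\,d\mu\le a$. Define $f_{j}=fx_{j}/x$ where $x>0$ and $f_{j}=0$ elsewhere. Since every $x_{j}$ vanishes where $x$ does, we have $fx_{j}=xf_{j}$. By homogeneity $m_{u}(\mathbf f)\le f$, and therefore $\sum\lambda_{j}\|f_{j}\|_{F}\le b$. Hence
\[
\int\Big(fh\sum_{j}\lambda_{j}x_{j}g_{j}\Big)^{1/2}d\mu
=\int (hx)^{1/2}\Big(\sum_{j}\lambda_{j}f_{j}g_{j}\Big)^{1/2}d\mu\le (ab)^{1/2}.
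\]
Theorem \ref{criterion} gives (i), and Corollary \ref{dual} gives (ii).
\end{proof}

A $p$-concave space with $p<\infty$ automatically has the Fatou property. So by Proposition \ref{power} the theorem contains \cite[Theorem 3.8]{Schep}. The next example shows that its isometric case is already more general.

\begin{example}
For a Banach function space $Y$ let $Y_{\varphi}$ be the Calder\'on--Lozanovskii space, with $B_{Y_{\varphi}}=\{x\ge0:\varphi(x)\in B_{Y}\}$. Let $p:X\to(1,\infty)$ be measurable with conjugate exponent $p'$, and put $\varphi(t)=t^{p(\cdot)}$ and $\varphi_{1}(t)=t^{p'(\cdot)}$. For arbitrary $Y$ and $Z$ let $E=Y_{\varphi}$ and $F=(Z_{\varphi_{1}})'$. Again $m_{u}(\mathbf x)=(\sum\lambda_{j}x_{j}^{p})^{1/p}$, so $E$ is $\varphi$-convex with constant one. If $m_{u}(\mathbf f)\le f\in B_{F}$ and $g_{j}\in B_{F'}=B_{Z_{\varphi_{1}}}$, then
\[
\sum_{j}\lambda_{j}\int f_{j}g_{j}\,d\mu\le\int f\Big(\sum_{j}\lambda_{j}g_{j}^{p'}\Big)^{1/p'}d\mu\le1.
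\]
So $F$ is $\varphi$-concave with constant one, and $c(E,F)=1$. In general no constant exponent will serve. For $Y=Z=L_{1}(0,1)$ and $p(\omega)=2+\omega$, the space $E$ is $q$-convex only for $q\le2$, while $F$ is $q$-concave only for $q\ge3$.
\end{example}

We show next that neither hypothesis of the main theorem can be weakened.

\begin{theorem}\label{necessary}
Let $\varphi$ be a Musielak--Orlicz function.
\begin{itemize}
\item[(i)] $E$ is a factor of $L_{\varphi}$ if and only if $E$ is $\varphi$-convex. The best constant $a$ satisfies $a/8\le c(E,L_{\varphi})\le 4a$.
\item[(ii)] $L_{\varphi}$ is a factor of $F$ if and only if $F$ is $\varphi$-concave. The best constant $b$ satisfies $b/4\le c(L_{\varphi},F)\le 8b$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume first that $C=c(E,L_{\varphi})<\infty$, and let $h\in B_{E'}$. By Corollary \ref{dual} we can write $h=Cgy$ with $g\in B_{L_{\varphi}'}$ and $y\in B_{M(L_{\varphi}',E')}$. The last set equals $B_{M(E,L_{\varphi})}$, since both are the polar of $B_{E}\cdot B_{L_{\varphi}'}$. Put
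\[
v=\sup_{t\ge0}\,(gt-\varphi(t)).
\]
We recall why $\int v\,d\mu\le1$. By \eqref{modular}, $\int(gf-\varphi(f))\,d\mu\le1$ whenever $f\ge0$ and $\varphi(f)$ is integrable. The maximum of $gt-\varphi(t)$ over finitely many rationals $t\ge0$, including $0$, has the form $gf-\varphi(f)$ with $f$ simple. Restrict $f$ to sets on which $\varphi(f)$ is integrable and use monotone convergence.

Let $u\in\mathcal U$ with $u\ge v$, and put $r=\varphi^{-1}(u)$. Then $gr\le v+u\le2u$. Given a family $\mathbf x$ in $B_{E}$, put $m=m_{u}(y\mathbf x)$. Where $m\le r$ we have $gm\le2u$. Where $m>r$, convexity gives
\[
u=\sum_{j}\lambda_{j}\varphi(ryx_{j}/m)\le\frac rm\sum_{j}\lambda_{j}\varphi(yx_{j}),
\]
so that $gm\le 2um/r\le2\sum\lambda_{j}\varphi(yx_{j})$. As $yx_{j}\in B_{L_{\varphi}}$, we obtain
\[
\int h\,m_{u}(\mathbf x)\,d\mu=C\int gm\,d\mu\le C(6+2).
\]
Thus $E$ is $\varphi$-convex with constant $8C$.

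Assume next that $C=c(L_{\varphi},F)<\infty$, and let $f\in B_{F}$. Write $f=Cxy$ with $x\in B_{L_{\varphi}}$ and $y\in B_{M(L_{\varphi},F)}$, and put $v=\varphi(x)$. Suppose $u\in\mathcal U$, $u\ge v$ and $m_{u}(\mathbf f)\le f$. The $f_{j}$ vanish where $y$ does, so $f_{j}=Cyz_{j}$ with $z_{j}=0$ on $\{y=0\}$. Then $m_{u}(\mathbf z)\le x\le\varphi^{-1}(u)$, which implies $\sum\lambda_{j}\varphi(z_{j})\le u$. By \eqref{modular},
\[
\sum_{j}\lambda_{j}\|f_{j}\|_{F}\le C\sum_{j}\lambda_{j}\Big(1+\int\varphi(z_{j})\,d\mu\Big)\le4C.
\]
Thus $F$ is $\varphi$-concave with constant $4C$.

Since $c(L_{\varphi},L_{\varphi})=1$, the space $L_{\varphi}$ is itself $\varphi$-convex with constant $8$ and $\varphi$-concave with constant $4$. The remaining implications and estimates now follow from Theorem \ref{main}.
\end{proof}

\section{Perfect spaces and factors}
We call a Banach function space $H$ \emph{generating} if every $H$-perfect space is a factor of $H$. The word is borrowed from convex geometry, where a convex set is generating if every non-empty intersection of its translates is a Minkowski summand of it \cite{BP}. After taking logarithms, weights become translations and products become sums. Schep's Theorem 3.3 shows that $L_{p}$ is generating for $1<p<\infty$.

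We say that $\varphi$ is \emph{geometrically convex} if $\tau\mapsto\log\varphi(\omega,e^{\tau})$ is convex for a.e.\ $\omega$. Then $\varphi(st)/\varphi(t)$ is non-decreasing in $t$ for each $s\ge1$. Examples are $t^{p(\omega)}$, $\max\{t^{p},t^{q}\}$, $t^{p}+w(\omega)t^{q}$ with $w\ge0$, and $e^{t}-1$.

\begin{lemma}\label{pointwise}
Let $\varphi$ be geometrically convex, let $u\in\mathcal U$, and let $\mathbf z$ be a weighted family in $L_{0}^{+}$. Then
\[
\varphi\big(\tfrac12 m_{u}(\mathbf z)\big)\le\tfrac12u+\sum_{j}\lambda_{j}\varphi(z_{j}).
\]
\end{lemma}
\begin{proof}
Fix a point of $X$, and put $m=m_{u}(\mathbf z)$ and $r=\varphi^{-1}(u)$. If $m\le r$, then $\varphi(m/2)\le u/2$. Otherwise let $s=m/r>1$ and $t_{j}=z_{j}/s$, so that $\sum\lambda_{j}\varphi(t_{j})=u$. Let $t_{*}=\varphi^{-1}(u/2)$ and note that $t_{*}\ge r/2$. The indices with $t_{j}<t_{*}$ contribute at most $u/2$ to the last sum, so the other indices contribute at least $u/2=\varphi(t_{*})$. By geometric convexity,
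\[
\sum_{j}\lambda_{j}\varphi(st_{j})\ge\frac{\varphi(st_{*})}{\varphi(t_{*})}\sum_{t_{j}\ge t_{*}}\lambda_{j}\varphi(t_{j})\ge\varphi(st_{*})\ge\varphi(m/2).\qedhere
\]
\end{proof}

\begin{theorem}\label{perfect}
Let $\varphi$ be a geometrically convex Musielak--Orlicz function and let $E$ be a Banach function space. Then the following are equivalent.
\begin{itemize}
\item[(i)] $E$ is $\varphi$-convex.
\item[(ii)] $E\cdot M(E,L_{\varphi})=L_{\varphi}$.
\item[(iii)] $M(M(E,L_{\varphi}),L_{\varphi})=E$.
\item[(iv)] There is a constant $a$ such that $\|m_{u}(\mathbf x)\|_{E}\le a$ for all $u\in\mathcal U$ and all weighted families $\mathbf x$ in $B_{E}$.
\end{itemize}
Moreover $c(E,L_{\varphi})\le20\,d(E,L_{\varphi})$. In particular, $L_{\varphi}$ is generating.
\end{theorem}
\begin{proof}
By Theorem \ref{necessary} and Corollary \ref{dual}, (i) implies (ii) and (ii) implies (iii). Taking $v=0$ shows that (iv) implies (i) with the same constant.

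Assume (iii). Let $\mathbf x$ be a family in $B_{E}$ and let $y\in B_{M(E,L_{\varphi})}$. Lemma \ref{pointwise} with $\mathbf z=y\mathbf x$ gives $\int\varphi(\frac12y\,m_{u}(\mathbf x))\,d\mu\le5/2$. By \eqref{modular}, $\|y\,m_{u}(\mathbf x)\|_{\varphi}\le5$. As $y$ was arbitrary, (iv) holds with $a=5\,d(E,L_{\varphi})$. Finally $c(E,L_{\varphi})\le4a$.
\end{proof}

\begin{remark}
Maligranda and Persson \cite[Question 2]{MP} asked for which $E$ and $F$ one has $M(M(E,F),F)=E$. The theorem answers this, up to equivalence of norms, for these spaces $F=L_{\varphi}$. It also shows that whenever $M(G,L_{\varphi})$ is saturated,
\[
M(G,L_{\varphi})\cdot M(M(G,L_{\varphi}),L_{\varphi})=L_{\varphi},
\]
with an absolute constant. For $\varphi(t)=t$ this is the identity $G'\cdot G''=L_{1}$.
\end{remark}

We turn to necessary conditions. A \emph{test system} $\mathcal S$ in $H$ consists of finitely many $w_{j},z_{k}\in L_{0}^{+}$ with $\|w_{j}z_{k}\|_{H}\le1$ for all $j,k$, functions $g_{j},h_{k}\in B_{H'}$ and $f\in B_{H}$, and weights $(\lambda_{j})$, $(\nu_{k})$. Its \emph{value} is
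\[
T(\mathcal S)=\int\Big(f\cdot\sum_{j}\lambda_{j}w_{j}g_{j}\cdot\sum_{k}\nu_{k}z_{k}h_{k}\Big)^{1/2}d\mu.
\]

\begin{lemma}\label{test}
Let $(\mathcal S_{n})$ be a finite or infinite sequence of test systems in $H$, supported on pairwise disjoint sets. Then there is a Banach function space $E$ with $d(E,H)=1$ and $c(E,H)\ge\sup_{n}T(\mathcal S_{n})^{2}$.
\end{lemma}
\begin{proof}
Let $e\in B_{H}$ be strictly positive. Let $Z$ be the sum of all the functions $z_{k}$ of all the systems, which is finite a.e. Let $W$ consist of $e/(1+Z)$ and all the functions $w_{j}$ of all the systems. Define
\[
\|x\|_{E}=\sup_{w\in W}\|wx\|_{H}.
\]
This is a function norm with the Fatou property. It is saturated, because $\sup W$ is finite and positive a.e.\ and $e/\sup W\in B_{E}$. Since $W\subset B_{M(E,H)}$, we have $d(E,H)=1$. In each system $z_{k}\in B_{E}$ and $\sum\lambda_{j}w_{j}g_{j}\in B_{E'}$. Theorem \ref{criterion} therefore gives $T(\mathcal S_{n})^{2}\le c(E,H)$.
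\end{proof}

Let now $H$ be rearrangement invariant on $(0,\infty)$, with fundamental function $\psi(t)=\|\chi_{(0,t)}\|_{H}$. We use the following standard facts \cite[Chapter 2]{BS}. The function $\psi$ is non-decreasing and $\psi(t)/t$ is non-increasing. The space $H'$ is rearrangement invariant with fundamental function $t/\psi(t)$. Averaging over disjoint sets of finite measure is a contraction on $H'$.

\begin{theorem}\label{ri}
Let $H$ be a generating rearrangement invariant space on $(0,\infty)$. Then the following hold.
\begin{itemize}
\item[(i)] The function $\alpha(s)=\log\psi(e^{s})$ differs from a convex function by a bounded function.
\item[(ii)] If $\psi(t)$ is equivalent to $t^{1/p}$ for some $1\le p\le\infty$, then $H=L_{p}$.
\end{itemize}
\end{theorem}
\begin{proof}
Test systems with bounded support can be translated into disjoint intervals. So by Lemma \ref{test} their values are bounded by some $T_{0}\ge1$. Weights that are not specified below are uniform.

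To prove (i), divide an interval $I$ of length $n^{2}t$ into cells of length $t$, and arrange the cells in an $n\times n$ array with columns $P_{j}$ and rows $R_{k}$. Take
\[
w_{j}=\chi_{P_{j}},\quad z_{k}=\frac{\chi_{R_{k}}}{\psi(t)},\quad g_{j}=\frac{\psi(nt)}{nt}\chi_{P_{j}},\quad h_{k}=\frac{\psi(nt)}{nt}\chi_{R_{k}},\quad f=\frac{\chi_{I}}{\psi(n^{2}t)}.
\]
This is a test system with value $\psi(nt)\,(\psi(t)\psi(n^{2}t))^{-1/2}$. For real $\theta\ge1$ and $n=\lceil\theta\rceil$ we have $\psi(\theta t)\le\psi(nt)$ and $\psi(n^{2}t)\le4\psi(\theta^{2}t)$. Hence, with $\epsilon=\log(4T_{0}^{2})$,
\[
2\alpha(s)\le\alpha(s-\delta)+\alpha(s+\delta)+\epsilon\qquad(s\in\mathbb R,\ \delta\ge0).
\]
We finish with the usual argument for approximately convex functions (cf.\ \cite{HU}). On an interval $[s_{0},s_{1}]$ let $\gamma$ be $\alpha$ minus its chord, and let $\gamma$ attain its maximum at $s$. By symmetry assume $s-s_{0}\le s_{1}-s$. Then
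\[
2\gamma(s)\le\gamma(s_{0})+\gamma(2s-s_{0})+\epsilon\le\gamma(s)+\epsilon,
\]
so $\gamma\le\epsilon$. The greatest convex minorant of $\alpha$ is the pointwise infimum of its chords, and thus lies between $\alpha-\epsilon$ and $\alpha$.

We now prove (ii). If $p=\infty$, then $\psi$ is bounded above and away from zero, and $H=L_{\infty}$ by the Fatou property. Let $p<\infty$. The constants implied by $\lesssim$ will depend only on $H$.

We first show that $H\subset L_{p}$. Let $f=\sum_{k}f_{k}\chi_{I_{k}}\in B_{H}$, with numbers $f_{k}>0$ and finitely many disjoint intervals $I_{k}$ of the same length $t$. Let $\nu_{k}=n_{k}/N$ be rational weights. Divide each $I_{k}$ into $N$ equal cells labelled by $\mathbb Z_{N}$. For $j\in\mathbb Z_{N}$ let $S_{j}$ be the union, over all $k$, of the cells $j+1,\dots,j+n_{k}$ of $I_{k}$. Then $|S_{j}|=t$ and $|S_{j}\cap I_{k}|=\nu_{k}t$, and each cell of $I_{k}$ lies in exactly $n_{k}$ of the sets $S_{j}$. Take
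\[
w_{j}=\chi_{S_{j}},\quad z_{k}=\frac{\chi_{I_{k}}}{\psi(\nu_{k}t)},\quad g_{j}=\frac{\psi(t)}{t}\chi_{S_{j}},\quad h_{k}=\frac{\psi(t)}{t}\chi_{I_{k}},
\]
with weights $1/N$ and $\nu_{k}$. The value of this system is $\sum_{k}\nu_{k}\psi(t)(f_{k}/\psi(\nu_{k}t))^{1/2}$. Therefore
\[
\sum_{k}\nu_{k}\big(f_{k}(t/\nu_{k})^{1/p}\big)^{1/2}\lesssim1.
\]
Letting $\nu_{k}$ tend to $tf_{k}^{p}/\|f\|_{p}^{p}$ gives $\|f\|_{p}\lesssim1$. The decreasing rearrangement of any non-zero element of $B_{H}$ is an a.e.\ increasing limit of such step functions. Hence $H\subset L_{p}$.

For the reverse inclusion fix $N$. For a family $\mathbf t=(t_{l})_{l\in\mathbb Z_{N}}$ of positive numbers put
\[
K(\mathbf t)=\Big\|\sum_{l}\frac{\chi_{A_{l}}}{\psi(t_{l})}\Big\|_{H},\qquad A_{l}\text{ disjoint},\ |A_{l}|=t_{l},
\]
and let $K_{N}=\sup_{\mathbf t}K(\mathbf t)\le N$. Given $\mathbf t$, take disjoint intervals $I_{l}$ of length $Nt_{l}$, and divide $I_{l}$ into equal cells $I_{l,i}$, $i\in\mathbb Z_{N}$. By duality and averaging there are $\gamma_{l}\ge0$ with
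\[
\sum_{l}\gamma_{l}\chi_{I_{l,0}}\in B_{H'},\qquad\sum_{l}\frac{\gamma_{l}t_{l}}{\psi(t_{l})}\ge\frac12K(\mathbf t).
\]
For $j,k\in\mathbb Z_{N}$ take
\[
w_{j}=\sum_{l}\chi_{I_{l,j}},\quad z_{k}=\sum_{l}\frac{\chi_{I_{l,k+l}}}{\psi(t_{l})},\quad g_{j}=\sum_{l}\gamma_{l}\chi_{I_{l,j}},\quad h_{k}=\sum_{l}\gamma_{l}\chi_{I_{l,k+l}},
\]
and $f=K(N\mathbf t)^{-1}\sum_{l}\chi_{I_{l}}/\psi(Nt_{l})$. The product $w_{j}z_{k}$ lives on the single cell $I_{j-k,j}$ and has norm one, so this is a test system. Its value is
\[
K(N\mathbf t)^{-1/2}\sum_{l}\frac{\gamma_{l}t_{l}}{(\psi(t_{l})\psi(Nt_{l}))^{1/2}}\gtrsim N^{-1/(2p)}K_{N}^{-1/2}K(\mathbf t).
\]
Taking the supremum over $\mathbf t$ gives $K_{N}\lesssim N^{1/p}$.

It follows that $\|f\|_{H}\lesssim\|f\|_{p}$ for every $f=\sum_{l}f_{l}\chi_{A_{l}}$ in which the $N$ numbers $f_{l}^{p}|A_{l}|$ are equal, because then $f_{l}\lesssim\|f\|_{p}N^{-1/p}/\psi(|A_{l}|)$. A positive simple function for which these numbers are rational takes this form after subdivision, for some $N$. Approximation and the Fatou property now give $L_{p}\subset H$.
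\end{proof}

\begin{corollary}\label{orlicz}
Let $\varphi$ be an Orlicz function. Then $L_{\varphi}(0,\infty)$ is generating if and only if there are a geometrically convex Orlicz function $\varphi_{1}$ and a constant $C$ with $\varphi_{1}(t/C)\le\varphi(t)\le\varphi_{1}(Ct)$ for all $t\ge0$.
\end{corollary}
\begin{proof}
Being generating is not affected by passing to an equivalent norm, so sufficiency follows from Theorem \ref{perfect}.

Conversely, $\alpha(s)=-\log\varphi^{-1}(e^{-s})$ is an increasing $1$-Lipschitz bijection of $\mathbb R$. By Theorem \ref{ri} it is at bounded distance from a convex function $\beta$. Then $\beta$ is also an increasing bijection, with slopes at most one. Define $\varphi_{1}(0)=0$ and $\log\varphi_{1}(e^{\tau})=-\beta^{-1}(-\tau)$. This function of $\tau$ is convex with slopes at least one. The right derivative of $\varphi_{1}$ is the product of that slope and $\varphi_{1}(t)/t$. Both factors are positive and non-decreasing, so $\varphi_{1}$ is convex. Finally $\varphi_{1}^{-1}(e^{-s})=e^{-\beta(s)}$ is equivalent to $\varphi^{-1}(e^{-s})$.
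\end{proof}

For example, on $(0,\infty)$ and for $1\le p<q<\infty$, the space $L_{p}\cap L_{q}$ is generating and $L_{p}+L_{q}$ is not. By Theorem \ref{ri}(ii), a Lorentz space $L_{p,q}(0,\infty)$ with $1<p<\infty$ and $1\le q\le\infty$ is generating only if $q=p$. In the negative cases there are perfect spaces which are not factors for any choice of equivalent norms.

The hypotheses of Schep's theorem can be restated by saying that $E$ is $L_{p}$-perfect and $F'$ is $L_{p'}$-perfect. The next corollary shows that in this form the theorem has no extension to other rearrangement invariant spaces. This is why the definitions in section 2 could not be phrased in terms of perfectness.

\begin{corollary}
Let $H$ be rearrangement invariant on $(0,\infty)$. Assume that $E$ is a factor of $F$ whenever $E$ is $H$-perfect and $F'$ is $H'$-perfect. Then $H$ and $H'$ are both generating, and this happens only if $H=L_{p}$ for some $1\le p\le\infty$.
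\end{corollary}
\begin{proof}
Taking $F=H$ shows that $H$ is generating. Taking $E=H$ and using Corollary \ref{dual} shows that $H'$ is generating. By Theorem \ref{ri}(i), $\alpha(s)$ and $s-\alpha(s)$ are then at bounded distance from convex functions $\beta_{1}$ and $\beta_{2}$. The function $\beta_{1}(s)+\beta_{2}(s)-s$ is convex and bounded, hence constant. So $\beta_{1}$ is affine, with slope $1/p\in[0,1]$, and Theorem \ref{ri}(ii) applies.
\end{proof}

We do not know whether every generating rearrangement invariant space is an Orlicz space, when degenerate Young functions are admitted.

\section{Applications}
For particular $\varphi$, condition (iv) of Theorem \ref{perfect} can be made explicit. The first result describes all factors of $L_{p}\cap L_{q}$, over any $\sigma$-finite measure.

\begin{theorem}
Let $1\le p<q<\infty$ and $\frac1r=\frac1p-\frac1q$. Then $E$ is a factor of $L_{p}\cap L_{q}$ if and only if $E$ is $p$-convex and there is a constant $C$ such that
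\[
\Big\|w\Big(\sum_{j}|x_{j}|^{q}\Big)^{1/q}\Big\|_{E}\le C\max\{\|w\|_{r},\|w\|_{\infty}\}\Big(\sum_{j}\|x_{j}\|_{E}^{q}\Big)^{1/q}
\]
for all $w\in L_{r}\cap L_{\infty}$ and all finite families $(x_{j})$ in $E$.
\end{theorem}
\begin{proof}
We have $L_{p}\cap L_{q}=L_{\varphi}$ for the geometrically convex function $\varphi(t)=\max\{t^{p},t^{q}\}$. For $u\in\mathcal U$ put $w_{1}=\min\{1,u^{-1/r}\}$ and $w_{2}=\min\{1,u^{1/r}\}$. Then
\[
\varphi(\varphi^{-1}(u)t)/u=\max\{(w_{1}t)^{p},(w_{2}t)^{q}\}.
\]
Write $A_{s}=(\sum\lambda_{j}x_{j}^{s})^{1/s}$. It follows that $m_{u}(\mathbf x)$ lies between $\max\{w_{1}A_{p},w_{2}A_{q}\}$ and twice that function. Since $A_{p}\le A_{q}$, and $w_{2}=1$ wherever $w_{1}<1$, this maximum equals $\max\{A_{p},w_{2}A_{q}\}$.

The functions $w_{2}$ form a bounded set in $L_{r}\cap L_{\infty}$, and each element of the unit ball of that space is dominated by one of them. The rescaling used in Proposition \ref{power} now turns condition (iv) of Theorem \ref{perfect} into the two stated conditions.
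\end{proof}

In \cite{KT1} the two Calder\'on--Lozanovskii spaces are built on the same space. In the next theorem it is the underlying space that changes.

\begin{theorem}
Let $\varphi$ be geometrically convex, and let $Y$ be a Banach function space with $\|\cdot\|_{Y}\le\|\cdot\|_{1}$. Then $Y_{\varphi}$ is a factor of $L_{\varphi}$, and $c(Y_{\varphi},L_{\varphi})\le20$.
\end{theorem}
\begin{proof}
For $\mathbf x$ in $B_{Y_{\varphi}}$ and $u\in\mathcal U$, Lemma \ref{pointwise} gives $\|\varphi(\frac12m_{u}(\mathbf x))\|_{Y}\le5/2$. Hence $\|m_{u}(\mathbf x)\|_{Y_{\varphi}}\le5$, and Theorem \ref{necessary} applies.
\end{proof}

This covers every sequence space $Y$ whose unit vectors have norm one, and so in particular the Orlicz--Lorentz sequence spaces built from $\varphi$ and a normalized weight.

We next consider the mixed norm space $L_{p}(L_{q})$ on a product of two $\sigma$-finite measure spaces, with the $L_{q}$-norm taken first. Its associate space is $L_{p'}(L_{q'})$. Here the positive result is isometric.

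\begin{theorem}\label{mixed}
The following hold.
\begin{itemize}
\item[(i)] If $1<q\le p<\infty$ and $H=L_{p}(L_{q})$, then $c(E,H)=d(E,H)$ for every $E$. In particular $H$ is generating.
\item[(ii)] If $1\le p<q\le\infty$, then $\ell_{p}(\ell_{q})$ is not generating. For $H=\ell_{p}^{N}(\ell_{q}^{N})$ there is a space $E$ with $d(E,H)=1$ and $c(E,H)\ge N^{1/p-1/q}$.
\end{itemize}
\end{theorem}
\begin{proof}
For (i), let $d=d(E,H)<\infty$. We verify condition (ii) of Theorem \ref{criterion} with $C=d$. By Fatou's lemma we may assume that the $g_{j}\in B_{H'}$ are strictly positive. Define the following functions of the outer variable $s$:
\[
a_{j}=\|g_{j}(s,\cdot)\|_{q'},\qquad a=\Big(\sum_{j}\lambda_{j}a_{j}^{p'}\Big)^{1/p'},\qquad\theta_{j}=\lambda_{j}(a_{j}/a)^{p'}.
\]
Then $\sum\theta_{j}=1$. With $\tilde x_{j}=(a/a_{j})^{p'-1}x_{j}$ put
\[
g=a\Big(\sum_{j}\theta_{j}(g_{j}/a_{j})^{q'}\Big)^{1/q'},\qquad x=\Big(\sum_{j}\theta_{j}\tilde x_{j}^{\,q}\Big)^{1/q}.
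\]
We have $\|g(s,\cdot)\|_{q'}=a(s)$, so $g\in B_{H'}$. By H\"older's inequality,
\[
\sum_{j}\lambda_{j}x_{j}g_{j}=a\sum_{j}\theta_{j}\tilde x_{j}\,g_{j}/a_{j}\le xg.
\]
Let $y\in B_{M(E,H)}$. Since $p\ge q$ and $(p'-1)p=p'$, for a.e.\ $s$ we have
\[
\|yx\|_{q}^{p}=\Big(\sum_{j}\theta_{j}\|y\tilde x_{j}\|_{q}^{q}\Big)^{p/q}\le\sum_{j}\theta_{j}\|y\tilde x_{j}\|_{q}^{p}=\sum_{j}\lambda_{j}\|yx_{j}\|_{q}^{p}.
\]
Integration in $s$ gives $\|yx\|_{H}\le1$, and so $\|x\|_{E}\le d$. Thus $\int(fhxg)^{1/2}d\mu\le d^{1/2}$ by the Cauchy--Schwarz inequality. Together with Corollary \ref{dual} this proves (i).

For (ii), index the coordinates by $(l,i)\in\mathbb Z_{N}^{2}$, where $l$ is the outer index. Let $w_{j}$ and $z_{k}$ be the characteristic functions of $\{i=j\}$ and $\{i=k+l\}$. Each product $w_{j}z_{k}$ is a unit vector. Take $g_{j}=N^{-1/p'}w_{j}$, $h_{k}=N^{-1/p'}z_{k}$, the constant function $f=N^{-1/p-1/q}$, and uniform weights. The value of this test system is
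\[
N^{2}\cdot N^{-1-1/p'}\cdot N^{-\frac12(1/p+1/q)}=N^{\frac12(1/p-1/q)}.
\]
Both assertions follow from Lemma \ref{test}, the first by placing these systems on disjoint blocks.
\end{proof}

Finally we return to the finite dimensional setting of \cite{BL} and \cite{BB}. The example in \cite{BB} shows that $d(E,F)=1$ does not imply $c(E,F)=1$. The last theorem measures how large the gap can be.

\begin{theorem}
Let $X$ consist of $n$ atoms. Then
\[
c(E,F)\le\big(n\,d(E,F)\big)^{1/2}
\]
for all $E$ and $F$. If $n$ is a square, there are $E$ and $F$ with $d(E,F)=1$ and $c(E,F)=\sqrt n$.
\end{theorem}
\begin{proof}
Replacing $E$ and $F$ by weighted versions changes neither $c$ nor $d$. So we may assume that $\mu$ is counting measure and that the unit vectors have norm one in $E$ and in $F$. They then have norm one in $E'$, $F'$ and $M(E,F)$ as well, and all elements of the five unit balls are bounded by $1$.

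Take $f,h,x_{j},g_{j}$ as in Theorem \ref{criterion}(ii), and put $k=\sum\lambda_{j}x_{j}g_{j}$. Since $fB_{M(E,F)}\subset B_{F}$, we have $\int fh\,d\mu\le d(E,F)$. Since $k\le\sum\lambda_{j}g_{j}$ and $k\le\sum\lambda_{j}x_{j}$, we have $\int fk\,d\mu\le1$ and $\int hk\,d\mu\le1$. H\"older's inequality with four factors gives
\[
\int(fhk)^{1/2}d\mu=\int(fh)^{1/4}(fk)^{1/4}(hk)^{1/4}\cdot1\,d\mu\le\big(n\,d(E,F)\big)^{1/4}.
\]
This proves the estimate. For $n=N^{2}$, equality holds for the pair given by Theorem \ref{mixed}(ii) with $p=1$ and $q=\infty$.
\end{proof}

\end{document}
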